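\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\dd{\mathrm{d}}
\newcommand\gen{\mathscr{L}}
\newcommand\one{\mathbf{1}}
\newcommand\Bin{\mathrm{Bin}}

\title{Depth First Search in a Configuration Model:\\ Arbitrary Degrees and Gaussian Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the shape of the Depth First Search forest of a configuration model without any assumption on the degrees. To each degree sequence of length $N$ we attach an explicit profile. The contour process stays within $\varepsilon N$ of this profile, except with probability exponentially small in $\min(M,N)$, where $M$ is the sum of the degrees different from $2$. This gives a necessary and sufficient condition for the contour process to be asymptotically deterministic, and removes the second moment and maximal degree assumptions from a theorem of Enriquez, Faraud, M\'enard and Noiry. When the degree distribution and its mean converge and the limiting profile is not zero, we also prove a functional central limit theorem. In particular, the height of the forest is asymptotically normal, with an explicit variance.
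\end{abstract}

\section{Introduction}

The configuration model \cite{BC,Bol} is the random multigraph obtained by matching uniformly the half-edges of $N$ vertices with given degrees. Its giant component was found by Molloy and Reed \cite{MR1,MR2} under several regularity conditions, which later work gradually removed. Janson and Luczak \cite{JL} gave a proof in continuous time, and Bollob\'as and Riordan \cite{BR} obtained exponential concentration under a first moment condition. Joos, Perarnau, Rautenbach and Reed \cite{JPRR} characterized the existence of a giant component in the uniform simple graph for essentially arbitrary degrees. A key parameter in their work is the sum $M$ of the degrees different from $2$.

This article concerns the spanning forest built by the Depth First Search (DFS), an exploration that has been used to find long paths since \cite{AKS}. Enriquez, Faraud and M\'enard \cite{EFM} showed that its contour process has a deterministic limit in the supercritical Erd\H{o}s-R\'enyi graph; see \cite{DK} for another approach near criticality. With Noiry \cite{EFMN}, they extended this result to configuration models whose second moment converges and whose maximal degree is $O(N^{1/\gamma})$ for some $\gamma>2$. The same method gives long induced paths \cite{EFMN2}. They also observed that their formulas only involve a first moment, and suggested that their tail condition is technical \cite[Remark 2]{EFMN}.

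\bigskip

We confirm this, and show that even the first moment can be dispensed with. Theorem \ref{th:lln} is a concentration inequality for the contour process which holds for every degree sequence, with constants that do not depend on the sequence. The mean degree may diverge, one vertex may carry most of the half-edges, and almost all degrees may be equal to $2$. The bound is useless only when $M$ stays bounded. Proposition \ref{prop:sharp} shows that the contour process is then random at scale $N$, unless almost all vertices are isolated.

Theorem \ref{th:clt} identifies the next order. The error is of order $\sqrt N$ and Gaussian, again without any condition on the second moment. To our knowledge, no such result was available for undirected graphs, even for random regular graphs. The closest one is due to Jacquet and Janson \cite{JJ1}, for random digraphs with independent geometric outdegrees, where the memoryless property simplifies the depth process. For general outdegrees with finite variance, their results \cite{JJ2} are mostly of first order.

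We keep from \cite{EFM,EFMN} the principle that the height grows at a rate given by the survival probability of the unexplored graph, but we use neither ladder times nor differential equations. We run the DFS with the clocks of \cite{JL}, and attach to each active vertex the number $a$ of unpaired half-edges that keep it active. The drift of $z^a$ is explicit. Weighted sums of these quantities give exponential supermartingales for the height, which are discrete relatives of the resolvent formulas for the exploration process of a L\'evy tree \cite{DLG}. A time scale adapted to the degree sequence makes the estimates uniform. The same drift formula yields a corrector for the height and the averages needed for its variance. We pass to simple graphs as in \cite{BR} for the first order. For the fluctuations we use a martingale argument, which differs from the moment and switching methods of Janson \cite{JanNormal,JanSwitch}.

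The height of the DFS forest bounds the length of the longest path from below, and we do not claim that this bound is sharp. For Erd\H{o}s-R\'enyi graphs, the existence of a limit for the longest path was recently proved in the whole supercritical range \cite{BWY}.

Section \ref{sec:results} states the results and Section \ref{sec:examples} illustrates them. Section \ref{sec:explore} analyses the exploration, Section \ref{sec:proofs} proves the theorems, and Section \ref{sec:tech} contains the postponed estimates.

\section{The DFS exploration, its profile and main results}\label{sec:results}

\subsection{The algorithm}

Consider a multigraph on $\{1,\dots,N\}$ in which the half-edges of each vertex are ordered. Every vertex is \emph{sleeping}, \emph{active} or \emph{retired}, and the active vertices form a path. Initially all vertices are sleeping. One step of the DFS is as follows.
\begin{enumerate}
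\item If no vertex is active, a uniformly chosen sleeping vertex becomes active. We call it a \emph{root}.
\item If the last active vertex has a half-edge leading to a sleeping vertex, the endpoint of the first such half-edge becomes active.
\item Otherwise, the last active vertex retires.
\end{enumerate}
The \emph{contour process} $X_n$, $0\le n\le 2N$, is the number of active vertices after $n$ steps. The number of vertices discovered during these steps is $(n+X_n)/2$.

\subsection{The configuration model and its profile}

Let $\mathbf d=(d_1,\dots,d_N)$ be nonnegative integers with even sum $m$. The configuration model $\mathscr C(\mathbf d)$ is obtained by a uniform matching of the $m$ half-edges. By symmetry, the DFS examines the edges of each vertex in uniformly random order, as in the construction analysed in \cite[Section 4]{EFMN}. Conditioning $\mathscr C(\mathbf d)$ to be simple gives the uniform simple graph with degrees $\mathbf d$, explored in the same way.

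Let $N_k$ be the number of vertices of degree $k$, and set
\[
M=m-2N_2,\qquad f(x)=\sum_{k\ge0}N_kx^k,\qquad \varphi(x)=mx-f'(x).
\]
Suppose that $f''(1)>m$. Then $\varphi$ is strictly concave on $[0,1]$ and $\varphi(0)\le 0=\varphi(1)$. Its maximum is attained at a point $x_c<1$, and $x_c\ge1/2$ because $f''(1/2)\le m$. For $x\in[x_c,1]$, let $y(x)$ be the solution in $[0,x_c]$ of $\varphi(y)=\varphi(x)$, and put
\[
\eta(x)=m\int_x^1\big(s-y(s)\big)\,\dd s .
\]

\begin{definition}\label{def:profile}
If $f''(1)\le m$, the profile $h_{\mathbf d}:[0,2N]\to\mathbb R_+$ is zero. Otherwise its graph consists of an increasing part and a decreasing part, parametrized by $x\in[x_c,1]$ as
\[
\Big(2\big(N-f(x)\big)-\eta(x),\ \eta(x)\Big)\quad\text{and}\quad\Big(2\big(N-f(y(x))\big)-\eta(x),\ \eta(x)\Big),
\]
after which $h_{\mathbf d}$ is zero.
\end{definition}

Since $m(x-y(x))=f'(x)-f'(y(x))\le f'(x)$, the function $h_{\mathbf d}$ is well defined and $1$-Lipschitz. Its maximum is $\eta(x_c)\le N-f(x_c)$.

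\subsection{Main results}

\begin{theorem}\label{th:lln}
For every $\varepsilon>0$ there exist $C,c>0$ such that, for every $N$ and every degree sequence $\mathbf d$ of length $N$,
\[
\PP\Big(\max_{0\le n\le 2N}|X_n-h_{\mathbf d}(n)|>\varepsilon N\Big)\le C\exp\big(-c\min(M,N)\big).
\]
\end{theorem}

In particular, outside an event of this probability, $\mathscr C(\mathbf d)$ contains a path with at least $\max h_{\mathbf d}-\varepsilon N-1$ vertices. The dependence on $M$ cannot be improved.

\begin{proposition}\label{prop:sharp}
There is an absolute constant $c>0$ such that, if $N_2\ge80$, every deterministic function $g$ satisfies
\[
\PP\Big(\max_n|X_n-g(n)|\ge N_2/20\Big)\ge c\,\frac{N_2}{N}\,e^{-M}.
\]
Consequently, for degree sequences of length $N\to\infty$, there exist deterministic functions $g_N$ with $\max_n|X_n-g_N(n)|/N\to0$ in probability if and only if $M+N/(1+N_2)\to\infty$. In that case one can take $g_N=h_{\mathbf d}$.
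\end{proposition}

We now consider degree sequences such that, for a probability distribution $\pi$ on $\mathbb Z_+$,
\begin{equation}\label{eq:conv}
N_k/N\to\pi_k\ \text{ for all }k,\qquad m/N\to\mu\in[0,\infty].
\end{equation}
The limit $\mu$ may exceed the mean of $\pi$. Let $f_\pi$ be the generating series of $\pi$. If $\sum_kk(k-1)\pi_k\le\mu$, which includes the case $\mu=\infty$, set $h_{\pi,\mu}=0$. Otherwise define $h_{\pi,\mu}$ on $[0,2]$ as in Definition \ref{def:profile}, with $(N,m,f)$ replaced by $(1,\mu,f_\pi)$. It is then positive exactly on $(0,2\xi)$, where $\xi=1-f_\pi(y(1))$.

\begin{corollary}\label{cor:limit}
Assume \eqref{eq:conv} and $\mu>2\pi_2$. Then $X_{\lfloor rN\rfloor}/N\to h_{\pi,\mu}(r)$ in probability, uniformly in $r\in[0,2]$. If $\mu=\sum_kk\pi_k<\infty$, the same holds for the uniform simple graph.
\end{corollary}

The condition $\mu>2\pi_2$ only excludes laws on $\{0,2\}$ with mean $\mu$, for which one should use Theorem \ref{th:lln} directly. When $\mu$ is the mean of $\pi$, the change of variables $\alpha=1-f_\pi(x)$, $\rho=1-f_\pi'(y(x))/f_\pi'(x)$ turns $h_{\pi,\mu}$ into the profile of \cite[Theorem 1]{EFMN}.

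\begin{theorem}\label{th:clt}
Assume \eqref{eq:conv} and $\mu<\sum_kk(k-1)\pi_k\le\infty$. Then
\[
\left(\frac{X_{\lfloor rN\rfloor}-h_{\mathbf d}(rN)}{\sqrt N}\right)_{0\le r<2\xi}
\]
converges in distribution, for the topology of uniform convergence on compact sets, to a continuous centered Gaussian process $Z$, given by \eqref{eq:Z}. Moreover
\[
\frac{\max_nX_n-\max h_{\mathbf d}}{\sqrt N}\longrightarrow\mathcal N(0,\sigma^2)
\]
in distribution, where $\sigma^2\in(0,\infty)$ is given by \eqref{eq:sigma}. If $\sum_vd_v^2=O(N)$, both statements hold for the uniform simple graph, with the same limits.
\end{theorem}

To write the variance, let $x_c$ and $y$ be those of $(\pi,\mu)$. For $0<t<t_c=-\log x_c$, put $x=e^{-t}$, $y=y(x)$, $z=y/x$ and $\theta=1-z$, and define the following functions of $t$:
\begin{gather*}
\lambda_k=k\pi_kx^k,\quad p_k=1-z^{k-1}\quad(k\ge1),\qquad \lambda_0=\mu x^2-\sum_{k\ge1}\lambda_k,\quad p_0=0,\\
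\bar Y=\frac{f_\pi''(y)}{\mu-f_\pi''(y)},\qquad g_k=\bar Y(p_k-\theta)+p_k,\qquad \mathsf v=\mu x^2\theta\,(1+2z\bar Y).
\end{gather*}
With
\[
\Phi_k(s,t)=\int_s^t\Big(2\bar Y(r)\theta(r)e^{-2(r-s)}-\big(1+\bar Y(r)\big)kp_k(r)e^{-k(r-s)}\Big)\dd r,
\]
we have
\begin{equation}\label{eq:sigma}
\sigma^2=\int_0^{t_c}\Big(\mathsf v(s)+\sum_{k\ge0}\lambda_k(s)\big(2g_k(s)\Phi_k(s,t_c)+\Phi_k(s,t_c)^2\big)\Big)\dd s .
\end{equation}

\begin{remark}
Centering by $h_{\mathbf d}$ avoids any assumption on the speed of convergence in \eqref{eq:conv}. Two questions are left open. We do not prove a central limit theorem for simple graphs with unbounded second moment. Also, when $\max h_{\mathbf d}=o(N)$, as in the barely supercritical regime, Theorem \ref{th:lln} does not describe the forest at its own scale.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Cubic graphs}
Here $y(x)=1-x$ and $x_c=1/2$, so that $\max h_{\mathbf d}=3N/4$. One finds $\bar Y=2(1-x)/(2x-1)$ and, with $x=e^{-s}$,
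\[
\Phi_0(s,t_c)=\frac{1-4(1-x)^2}{2x^2},\qquad \Phi_3(s,t_c)=\Phi_0(s,t_c)-\frac{3(2x-1)}{2x^3}.
\]
Therefore
\[
\sigma^2=3\int_{1/2}^1\Big(2x-5+\frac9{x^2}-\frac{33}{4x^3}+\frac9{4x^4}\Big)\dd x=\frac38 .
\]
The DFS tree of a uniform cubic graph has asymptotically normal height, centered at $3N/4$, with variance $3N/8$.

\subsection{Infinite variance}
Take $f_\pi(x)=3x-2+2(1-x)^{3/2}$ and $\mu=3$, so that $\pi_k$ is of order $k^{-5/2}$. With $w=\sqrt{1-x}$ we have $\varphi=3w(1-w)$ and $x-y(x)=1-2w$. The height is asymptotic to $3N\int_0^{1/2}(1-2w)\,2w\,\dd w=N/4$. Its fluctuations in $\mathscr C(\mathbf d)$ are Gaussian and of order $\sqrt N$.

\subsection{A macroscopic hub}
Add to a cubic degree sequence one vertex of degree about $(\mu-3)N$, with $\mu>3$. Then $\pi=\delta_3$, and for $\mu<6$ the height is asymptotic to $\mu(1-\mu/6)^2N$. For $\mu\ge6$ it is $o(N)$. Thus $\pi$ alone does not determine the profile.

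\subsection{Almost $2$-regular graphs}
Suppose that all degrees are $2$ or $3$, with $N_3\to\infty$ and $N_3=o(N)$. Then $y(x)=1-x$ and $m\sim2N$. The height is asymptotic to $N/2$, however slowly $N_3$ grows.

\section{Exploring in continuous time}\label{sec:explore}

\subsection{The stack}

Give each half-edge an independent exponential clock of rate $1$. The unpaired half-edges of the active vertices form the \emph{stack}. Those of a later vertex lie above those of an earlier one, and the half-edges of one vertex follow their fixed order from the top. The top half-edge is \emph{pending} and the others are \emph{waiting}.

When an unpaired, non-pending half-edge rings, it is paired with the pending one. Other rings are ignored. If it belongs to a sleeping vertex, this vertex is \emph{born}: it becomes active and its other half-edges go on the stack. Otherwise the pairing is a \emph{collision}. The last active vertex retires whenever it has no unpaired half-edge, and a root is drawn whenever no vertex is active. These operations take no time. A pending half-edge stays pending until it is paired, so the other unpaired half-edges have not rung and each pairing is uniform. We thus construct $\mathscr C(\mathbf d)$ together with its DFS.

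Let $\mathcal F_t$ be generated by all rings and roots up to time $t$. The first ring $T_v$ at a vertex $v$ is exponential of rate $d_v$. These times are independent, and a non-root vertex is born at time $T_v$. We use the following notation.
\begin{itemize}
\item $H_t$ is the number of active vertices and $U_t$ the number of discovered vertices.
\item $H^s_t$ is the number of non-root vertices born in $(s,t]$ and active at time $t$.
\item $S_k(t)$ is the number of sleeping vertices of degree $k$, and $S_t=\sum_kkS_k(t)$.
\item $A_t$ is the size of the stack, and $L_t=A_t+S_t$.
\end{itemize}
For $\theta\in(0,1]$ we always write $z=1-\theta$, and we set
\[
w_\theta(k)=k(1-z^{k-1}),\qquad W_t(\theta)=\sum_{k\ge1}w_\theta(k)S_k(t),\qquad Q_t(\theta)=W_t(\theta)-\theta(L_t-1).
\]
A superscript $\circ$ means that sleeping vertices of degree $2$ are left out: $L^\circ=L-2S_2$ and $W^\circ=W-2\theta S_2$. Thus $Q=W^\circ-\theta(L^\circ-1)$. Note that $W^\circ_t(\theta)/\theta$ is nonincreasing in both variables.

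The process $L$ is a \emph{death chain}, jumping from $l$ to $l-2$ at rate $(l-1)_+$. By comparison of rates, the number of jumps of this chain in a time $r$, starting from $l$, lies stochastically between $\Bin(l/2-1,1-e^{-2r})$ and $\Bin(l/2,1-e^{-2r})$. The process $L^\circ$ follows the same dynamics from $M$, with an additional jump $+2$ at each root of degree $2$.

For an active vertex $v$, let $a_v(t)\ge1$ be the number of stack half-edges belonging to $v$ or to later vertices. The vertex $v$ retires exactly when $a_v$ hits $0$. From the value $a$, it jumps to $a+k-2$ at rate $kS_k$, to $a-1$ at rate $A-a$, and to $a-2$ at rate $a-1$. Writing $\gen$ for the drift, we obtain, for fixed $z\in(0,1)$,
\begin{equation}\label{eq:gen}
\gen z^a=-Q_t(\theta)\,z^{a-1}+(a-1)\theta z^{a-2}.
\end{equation}

The deterministic counterparts of these quantities are, with $x=e^{-t}$,
\begin{gather*}
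\bar U(t)=N-f(x),\qquad \psi(t)=\varphi(x),\qquad \bar W(t,\theta)=\sum_{k\ge1}N_kx^kw_\theta(k),\\
q(t,\theta)=\bar W(t,\theta)-\theta mx^2=x\big(\varphi(xz)-\varphi(x)\big),
\end{gather*}
and $\bar W^\circ$, in which the term $k=2$ is omitted. Put $t_c=-\log x_c\le\log2$, or $t_c=0$ if $h_{\mathbf d}=0$. The \emph{return time} is $u(t)=-\log y(x)$ for $t<t_c$, and $u(t)=t$ for $t\ge t_c$. The function $\theta_*(t)=1-e^{t-u(t)}$ is nonincreasing, and $q(t,\theta)$ is nonnegative for $\theta\le\theta_*(t)$ and nonpositive for $\theta\ge\theta_*(t)$.

Let $\bar s(t)=t$ for $t\le t_c$. For $t>t_c$, let $\bar s(t)$ be the solution $s<t_c$ of $u(s)=t$, or $0$ if there is none. Finally set
\[
\bar H(t)=\int_0^{\bar s(t)}\bar W(s,\theta_*(s))\,\dd s .
\]
Since $\bar W(t,\theta_*(t))=mx(x-y(x))$ for $t<t_c$, Definition \ref{def:profile} reads
\begin{equation}\label{eq:hH}
h_{\mathbf d}\big(2\bar U(t)-\bar H(t)\big)=\bar H(t),\qquad t\ge0 .
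\end{equation}

\subsection{Heights and lifetimes}

The first lemma controls the height gained over a time interval.

\begin{lemma}\label{lem:V}
Let $s\ge0$, $\kappa\in(0,1)$ and $\lambda>0$.
\begin{enumerate}[(i)]
\item Let $\theta,\iota\in(0,1)$. Outside an event of probability $2e^{-\lambda}/\iota$, for every $t$ such that $-Q(\theta)\ge\kappa(W(\theta)+\iota S)$ on $[s,t]$,
\[
H^s_t\le(1+\kappa)\Big(\int_s^t\big(W_r(\theta)+\iota S_r\big)\dd r+\lambda/\kappa\Big).
\]
\item Let $\theta_r\in(0,1)$ be a smooth deterministic function with $(1-\theta_r)\theta'_r\ge\theta_r$. Outside an event of probability $e^{-\lambda}$, for every $t$ such that $Q_r(\theta_r)\ge\kappa W_r(\theta_r)$ on $[s,t]$,
\[
H^s_t\ge(1-\kappa)\Big(\int_s^tW_r(\theta_r)\,\dd r-\lambda/\kappa\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H^s_t$, and let $a_1\ge\dots\ge a_H$ be the values of $a_v$ for the vertices that it counts. For $\kappa\in(-1,1)$, put $P=\sum_j(1+\kappa)^{j-1}z^{a_j-1}$ and
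\[
V=1+\kappa\sum_{j=1}^H(1+\kappa)^{j-1}(1-z^{a_j})=(1+\kappa)^H-\kappa zP .
\]
We have $V\ge1$ if $\kappa>0$, and $V\ge(1+\kappa)^H$ if $\kappa<0$. Retirements and roots do not change $V$. A birth of degree $k$ creates the term $\kappa(1+\kappa)^H(1-z^{k-1})$. Hence, by \eqref{eq:gen},
\[
\gen V=\kappa WV+\kappa P\,(Q+\kappa zW)+\kappa\sum_j(1+\kappa)^{j-1}z^{a_j-2}\big(a_jz\theta'-(a_j-1)\theta\big).
\]
In case (i), the last sum is nonpositive. Moreover $\gen(1+\kappa)^H\le\kappa S(1+\kappa)^H=\kappa S(V+\kappa zP)$. As long as the hypothesis holds, this gives
\[
\gen\big(V+\iota(1+\kappa)^H\big)\le\kappa(W+\iota S)V .
\]
So $(V+\iota(1+\kappa)^H)\exp(-\kappa\int(W+\iota S))$, stopped when the hypothesis fails, is a positive supermartingale started from $1+\iota$. In case (ii), we use $-\kappa$ in place of $\kappa$. The last two terms of $\gen V$ are then nonpositive, so $V\exp(\kappa\int W)$ is a positive supermartingale. Both claims follow from the maximal inequality.
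\end{proof}

We turn to lifetimes. Let $b$ be a stopping time, and single out the top $a$ half-edges of the stack at time $b$, with $a\ge1$ unless the stack is empty. Define
\[
\Delta(r)=\hat L(r)-\hat S(r)-\hat B(r).
\]
Here $\hat L$ is a death chain started from $L^\circ_b$. We couple it so that $L^\circ_{b+r}-\hat L(r)$ lies between $0$ and twice the number of roots of degree $2$ drawn since $b$. Next, $\hat S(r)$ is the total degree of the vertices which are sleeping at time $b$, have degree different from $2$, and satisfy $T_v>b+r$. Lastly, $\hat B(r)$ counts those of the $A_b-a$ lower half-edges that have not rung by time $b+r$. We need two cases.
\begin{itemize}
\item If a non-root vertex $v$ is born at time $b$ and $a=d_v-1\ge1$, then $a_v(b+r)=\Delta(r)$ up to and including the retirement of $v$.
\item If $b=0$, before the first root is drawn, and $a=0$, then no root is drawn at a time $r>0$ with $\Delta(r)>0$.
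\end{itemize}
With $\theta=1-e^{-r}$, put
\[
\bar\Delta(r)=e^{-r}\big(a+W^\circ_b(\theta)-\theta L^\circ_b\big),\qquad E(r)=W^\circ_b(\theta)+\theta L^\circ_b .
\]
The next lemma is proved in Section \ref{sec:techDelta}.

\begin{lemma}\label{lem:Delta}
For $\beta\in(0,1)$ and $K>0$, there exist $C,c>0$ depending only on $\beta$ and $K$ with the following property. For $0<r_0\le K$, conditionally on $\mathcal F_b$ and with probability at least $1-Ce^{-cr_0E(r_0)}$,
\[
\Delta(r_0)\le\bar\Delta(r_0)+\beta E(r_0)\qquad\text{and}\qquad \Delta(r)\ge\bar\Delta(r)-\beta E(r)\ \text{ for all }r\in[r_0,K].
\]
\end{lemma}

\subsection{Analysis for arbitrary degrees}\label{sec:arbitrary}

Write $N_*=\min(M,N)$. Fix a small $\varepsilon>0$, and set $J=40$, $\ell=\lceil1/\varepsilon\rceil$ and $\delta=\varepsilon^2/\ell$. Then choose $\gamma>0$ small enough in terms of $\varepsilon$. In this subsection, $c$ and $C$ depend only on these parameters. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $Ce^{-cN_*}$. We may therefore take $N_*$ large. We also assume that $N-N_0\ge\varepsilon N$.

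The degrees may be spread over many scales, so we measure time with the concave increasing function
\[
\omega(t)=t+\frac1N\sum_{k\ge3}N_k(1-e^{-kt}).
\]
Put $t\oplus\delta=\omega^{-1}(\omega(t)+\delta)$ and $t\ominus\delta=\omega^{-1}((\omega(t)-\delta)_+)$. Let $t_i=\omega^{-1}(i\delta)$ and $\tau_i=t_{i+1}-t_i$. The sequence $(\tau_i)$ is nondecreasing and bounded by $\delta$. Let $I=\lceil(1+\log(1/\delta))/\delta\rceil$, and let $j_c$ be the largest $j$ such that $t_{j+1}\le t_c$. We have
\begin{equation}\label{eq:Ubar}
\bar U(t\oplus\delta)-\bar U(t)\le2\delta N,\qquad \bar U(\infty)-\bar U(t_I)\le\delta N .
\end{equation}

The ratio
\[
\Psi(t,\theta)=\frac{e^{2t}\,\bar W^\circ(t,\theta)}{\theta M}=\frac1{\theta M}\sum_{k\ge3}N_ke^{-(k-2)t}w_\theta(k)
\]
is at least $1$ for $\theta\le\theta_*(t)$ and at most $1$ for $\theta\ge\theta_*(t)$. We also use
\begin{equation}\label{eq:Sigma}
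\Sigma(s,\tau,\theta)=\sum_{k\ge3}N_ke^{-ks}(1-e^{-k\tau})(1-z^{k-1})\in\big[\tau\bar W^\circ(s+\tau,\theta),\ \tau\bar W^\circ(s,\theta)\big].
\end{equation}
If $s+\tau=s\oplus\delta'$ with $\delta'\le1$, we claim that
\begin{align}
\Psi(s+\tau,\theta)&\le(1-\delta'/6)\,\Psi(s,\theta),\label{eq:F2}\\
\tau\theta M+\Sigma(s,\tau,\theta)&\ge\delta'^2N_*/8\qquad\text{if }\theta\ge1-e^{-\tau}.\label{eq:F3}
\end{align}
Both bounds are immediate if $\tau\ge\delta'/2$. Otherwise $\sum_{k\ge3}N_ke^{-ks}(1-e^{-k\tau})\ge\delta'N/2$. The average of $1-e^{-(k-2)\tau}\ge(1-e^{-k\tau})/3$ with weights $N_ke^{-ks}$, $k\ge3$, is then at least $\delta'/6$. Multiplying the weights by the increasing function $w_\theta(k)$ only increases this average, which gives \eqref{eq:F2}. The bound \eqref{eq:F3} follows from $1-z^{k-1}\ge(1-e^{-k\tau})/2$ and the Cauchy--Schwarz inequality.

Since $\theta\Psi(t,\theta)$ increases with $\theta$ and $\Psi(0,1)\le1$, we deduce from \eqref{eq:F2} that
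\begin{equation}\label{eq:thetamax}
\theta_*(t)\le\Psi(t,1)\le1-\delta/6\qquad\text{for }t\ge t_1 .
\end{equation}

\begin{lemma}\label{lem:roots}
Suppose that $j_c\ge1$. W.o.p., at most $\delta N$ roots are drawn up to time $t_{j_c}$, and at most $4\gamma N_*$ of them are non-isolated.
\end{lemma}

\begin{proof}
Let $r\le t_{j_c}$ and $\theta=1-e^{-r}$. Then $t_1+r\le t_c$, so $\theta\le\theta_*(t_1)$, and $\Psi(0,\theta)\ge1+\delta/6$ by \eqref{eq:F2}. Apply Lemma \ref{lem:Delta} with $b=0$ and $r_0=\omega^{-1}(\gamma)$. We have $\bar\Delta(r)\ge cE(r)$, and $r_0E(r_0)\ge cN_*$ by \eqref{eq:F3}. So w.o.p.\ no root is drawn during $[r_0,t_{j_c}]$.

The exploration of a component with at least one edge ends with a ring. This ring occurs at a vertex of degree different from $2$, or at the waiting half-edge of a root of degree $2$. The number of vertices with $d_v\neq2$ and $T_v\le r_0$ is a sum of independent indicators, with mean at most $\gamma N_*$. Rings of the second kind occur at rate at most $1$. This proves the bound on non-isolated roots.

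W.o.p., at most $8\gamma N$ non-isolated vertices are discovered by time $r_0$. As long as this holds, each root is non-isolated with conditional probability at least $\varepsilon/2$. As $\gamma$ is much smaller than $\varepsilon\delta$, the bound on all roots follows.
\end{proof}

For $J<i<I$, set $\theta_i^+=\max\big(\theta_*(t_{i-J}),1-e^{-\tau_{i-1}}\big)$ and $\theta_i^-=\theta_*(t_{i+J})$. The following lemma, proved in Section \ref{sec:techEnv}, says that a shift of $J$ steps absorbs all the fluctuations of the sleeping graph.

\begin{lemma}\label{lem:env}
W.o.p., the following holds for all $J<i<I$ and $t\in[t_i,t_{i+1}]$.
\begin{enumerate}[(i)]
\item $W^\circ_{t_i}(\theta_i^+)\le(1-\delta)\theta_i^+L^\circ_t$, \ $cM\le L_t^\circ\le 2M$, \ and $(\theta_i^+)^2M\ge cN_*$.
\item If $i+J\le j_c$, then $W^\circ_t(\theta)\ge(1+\delta)\theta L^\circ_t$ for all $\theta\le\theta_i^-$, and $\tau_{i+1}W^\circ_t(1-e^{-\tau_{i+1}})\ge cN_*$.
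\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:life}
W.o.p., all but at most $\delta N$ of the non-root vertices born in $(t_{J+1},t_I]$ have the following properties, where $(t_i,t_{i+1}]$ contains the birth time.
\begin{enumerate}[(i)]
\item The vertex retires by time $u(t_{i-J})\oplus(J+2)\delta$.
\item If $i+J\le j_c$ and the vertex is active at time $t_{i+2}$, it stays active until time $u(t_{i+J})\ominus J\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vertices of degree $1$ retire at once. Let $v$ be born at time $b$ with $a=d_v-1\ge1$, and condition on $\mathcal F_b$, assuming that the bounds of Lemma \ref{lem:env} hold at time $b$. By Markov's inequality, it suffices to show that $v$ has both properties w.o.p. By \eqref{eq:thetamax}, all the durations $r$ below satisfy $e^{-r}\ge\delta/6$.

For (i), take $\theta=1-e^{-r}=\theta_i^+$. Since $kz^{k-1}\le1/\theta$, we have $a+W^\circ_b(\theta)\le W^\circ_{t_i}(\theta)+1/\theta$. Also $rE(r)\ge\theta^2L^\circ_b\ge cN_*$, which is large. Hence $\bar\Delta(r)\le-cE(r)$, and w.o.p.\ $v$ retires before $b+r$ by Lemma \ref{lem:Delta}. Now $r$ equals $u(t_{i-J})-t_{i-J}$ or $\tau_{i-1}$. In both cases, the concavity of $\omega$ gives $b+r\le u(t_{i-J})\oplus(J+2)\delta$.

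For (ii), take $r_0=\tau_{i+1}$ and $r_1=u(t_{i+J})-t_{i+J}$. By Lemma \ref{lem:env}(ii), we have $\bar\Delta(r)\ge cE(r)$ on $[r_0,r_1]$ and $r_0E(r_0)\ge cN_*$. So w.o.p.\ $v$ does not retire during $[b+r_0,b+r_1]$. Finally $b+r_0\le t_{i+2}$, and $b+r_1\ge u(t_{i+J})\ominus J\delta$ by concavity.
\end{proof}

\subsection{Analysis at scale $\sqrt N$}\label{sec:fine}

Here and in Section \ref{sec:proofclt}, we work under the assumptions of Theorem \ref{th:clt}, and constants may depend on the sequence of degree sequences. We write w.h.p.\ for ``with probability tending to $1$'', and $\asymp$ for equality up to constant factors.

The assumptions imply that $M\asymp N$. On compact subsets of $(0,1)$, the function $\varphi/N$ converges with all its derivatives, and $-\varphi''\asymp N$. In particular $t_c$ has a positive limit. Fix a small $s_0>0$, and set
\[
K=u(s_0),\qquad \chi=\chi(t)=t_c-t,\qquad \chi_N=N^{-3/10},\qquad t_c^-=t_c-\chi_N .
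\]
Write $\theta_t=\theta_*(t)$ and $z_t=1-\theta_t$. Taylor's formula shows that $\theta_t\asymp\chi$ on $[0,t_c]$, that $|\theta'_t|\le C$ on $[t_c/2,t_c)$, and that, for $t\in[t_c/2,K]$,
\begin{equation}\label{eq:qbounds}
q(t,\theta)\ge c\chi\theta N\ \text{ if }\theta\le c\chi,\qquad q(t,\theta)\le-c\theta^2N\ \text{ if }C\max(\chi,0)\le\theta\le1/2 .
\end{equation}

\begin{lemma}\label{lem:good}
Fix $s>0$ and $p\ge1$.
\begin{enumerate}[(i)]
\item There is $c_0>0$ such that, w.h.p., $Q_t(\theta)\ge c_0\theta N$ for all $t\le t_c/2$ and $\theta\le c_0$.
\item With probability $1-O(e^{-cN})$, no root is drawn during $[s,K]$. The number of roots drawn before time $K$ and the sum of their squared degrees are tight.
\item W.h.p., for all $t\in[s,K]$, no sleeping vertex has degree above $\log^2N$, and
\[
|L_t-me^{-2t}|+\sum_kk^p\,|S_k(t)-N_ke^{-kt}|\le N^{3/5}.
\]
\end{enumerate}
\end{lemma}

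\begin{proof}
By Lemma \ref{lem:roots} with $\gamma$ arbitrarily small, we have $S_k(t)/N\to\pi_ke^{-kt}$ for each $k\ge1$, uniformly on $[0,t_c/2]$. Likewise $L_t/N\to\mu e^{-2t}$. Now $\sum_{k\le k_0}\pi_ke^{-(k-2)t}w_\theta(k)/\theta$ is nonincreasing in $t$ and $\theta$. At $t=t_c/2$ it exceeds $\mu$ when $k_0$ is large and $\theta$ is small. This gives (i).

Lemma \ref{lem:Delta} with $b=0$ gives the first claim of (ii), because $\bar\Delta(r)=e^{-r}\psi(r)\ge cN$ on $[s,K]$. For the second claim we may take $s$ small. By \eqref{eq:gen}, the process $(1-c_0)^{A_t}$ is a supermartingale as long as (i) holds and $1\le A_t\le c'N$, for a small $c'>0$. So, after each non-isolated root, there is a conditional probability at least $c_0$ that the stack does not empty before it reaches size $c'N$, or (i) fails, or time $s$ is reached. W.h.p.\ $m-L_s<c'N$, and then a stack of size $c'N$ cannot empty before time $s$. The number of non-isolated roots is therefore tight. As roots are uniform among at least $N/2$ vertices, (ii) follows.

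Point (iii) follows from (ii), from the bound $N_k\le N$, and from Chernoff bounds for the death chain and for the times $T_v$ of each degree $k\le\log^2N$.
\end{proof}

Let $\zeta$ be the first time at which (i), or (iii) with $s=t_c/2$ and $p=3$, fails. W.h.p.\ $\zeta>K$. For $t_c/2\le t<\zeta$ we have $|Q_t(\theta)-q(t,\theta)|\le2\theta N^{3/5}$ and $W_t(\theta)\le C\theta N$. Choose a small $c_1>0$, such that in particular $z_t\le(1-c_1\chi)^4$, and define
\[
Y^+_t=\sum_{v\text{ active}}(1-c_1\chi)^{a_v(t)},\qquad t\le t_c^- .
\]
This quantity measures the number of vertices near the top of the stack.

\begin{lemma}\label{lem:top}
For $t\le t_c^-$ and $p\ge1$, we have $\E[(Y_t^+)^p;\,t<\zeta]\le C_p\chi^{-6p/5}$. Moreover, w.h.p.\ $\sup_{t\le t_c^-}Y^+_t\le N^{2/5}$ and
\begin{equation}\label{eq:young}
H^s_t\le CN(t-s)\max(\chi(s),\chi_N)+N^{1/3}\qquad\text{for all }0\le s\le t\le K .
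\end{equation}
\end{lemma}

\begin{proof}
Fix $s$ and let $\tilde\chi=\max(\chi(s),\chi_N)$. For $\lambda\ge1$, outside an event of probability $Ce^{-\lambda}/\tilde\chi$,
\begin{equation}\label{eq:young2}
H^s_t\le CN\tilde\chi\,(t-s)+C\lambda/\tilde\chi\qquad\text{for all }t\in[s,K]\text{ with }t<\zeta .
\end{equation}
If $\tilde\chi$ is small, this is Lemma \ref{lem:V}(i) with $\theta=C\tilde\chi$, $\kappa=c\tilde\chi$ and $\iota=\tilde\chi$, whose hypothesis follows from \eqref{eq:qbounds}. Otherwise it holds because births occur at rate at most $m$. Taking $\lambda=\log^2N$ and a union bound over $s\in\mathbb Z/N$ gives \eqref{eq:young}.

Now fix $t\le t_c^-$, and let $\chi=\chi(t)$ and $\theta=c_1\chi$. Before time $\min(t,\zeta)$ we have $Q(\theta)\ge c\chi^2N$. The last term of \eqref{eq:gen} is at most half of the first one in absolute value when $a\le c'\chi N$, and it is at most $e^{-N^{1/3}}$ otherwise. Thus $\gen z^a\le-c\chi^2Nz^a+e^{-N^{1/3}}$.

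Take $1\le\lambda\le N^{1/10}$ and $r=\lambda/(\chi^2N)$, so that $r\le\chi$. On $\{t<\zeta\}$, the non-root vertices born before $t-r$ have an expected contribution to $Y^+_t$ of at most
\[
m\int_r^\infty e^{-c\chi^2Nr'}\dd r'+Ne^{-N^{1/3}}\le C\chi^{-2}e^{-c\lambda}.
\]
The younger ones are counted by \eqref{eq:young2}. Hence $\PP(Y^+_t>C\lambda/\chi,\ t<\zeta)\le C\chi^{-2}e^{-c\lambda}$. As $Y^+\le N$, the $p$-th moment is at most $C_p(\chi^{-1}\log(2/\chi))^p$. For the supremum, take $\lambda=\log^2N$ and a union bound over a grid of mesh $N^{-3}$. W.h.p.\ no cell of this grid contains two rings.
\end{proof}

For $s\le t$, let $B(s,t)$ be the number of half-edges which are waiting at time $s$ and have not rung by time $t$. Put
\[
D(s,t)=A_t-B(s,t),\qquad \Xi_N(s,t)=\frac{e^tD(s,t)-\psi(t)+\psi(s)}{\sqrt N}.
\]
Note that $D(s,s)=1$. The last two lemmas are proved in Sections \ref{sec:techHolder} and \ref{sec:techSimple}.

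\begin{lemma}\label{lem:holder}
Fix $\varepsilon>0$. Let $F$ be one of the following processes: $\Xi_N(s,t)$ for $\varepsilon\le s\le t\le K$; \ $Q_t(\theta_t)/\sqrt N$ for $\varepsilon\le t\le t_c-\varepsilon$; \ $(U_t-\bar U(t))/\sqrt N$ for $0\le t\le K$. There is a tight sequence of random variables $C_N$ such that, for all arguments $e,e'$,
\[
|F(e)-F(e')|\le C_N\big(|e-e'|+1/N\big)^{2/5}.
\]
\end{lemma}

\begin{lemma}\label{lem:simple}
Let $\mathsf N$ be an $(\mathcal F_t)$-martingale of finite variation, depending on $N$, started from $0$, with jumps at most $N^{-1/20}$. If its predictable bracket at time $K$ converges in probability to a constant $a^2$, then $\mathsf N_K\to\mathcal N(0,a^2)$ in distribution. If $\sum_vd_v^2=O(N)$, this remains true conditionally on $\mathscr C(\mathbf d)$ being simple.
\end{lemma}

We will also use the following theorem of Janson \cite{JanSimple}:
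\begin{equation}\label{eq:janson}
\text{if $m\to\infty$ and $\textstyle\sum_vd_v^2=O(m)$, then $\liminf\PP(\mathscr C(\mathbf d)\text{ is simple})>0$.}
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:lln}}

We use the notation of Section \ref{sec:arbitrary}. It is enough to obtain an error $O(\varepsilon N)$, where the constants hidden in $O(\cdot)$ are absolute. If $N-N_0<\varepsilon N$, then $X$ and $h_{\mathbf d}$ are both $O(\varepsilon N)$, so we assume the contrary. We work on the events of Lemmas \ref{lem:roots}--\ref{lem:life}. By Hoeffding's inequality at finitely many times, we may also assume that
\begin{equation}\label{eq:births}
\sup_t\big|\#\{v:T_v\le t\}-\bar U(t)\big|\le\delta N .
\end{equation}

\medskip\noindent\textbf{Counting the long-lived vertices.}
Call $\mathcal I=(t_i,t_{i+\ell}]$ a \emph{window} if $i$ is a positive multiple of $\ell$ and $i+\ell+J\le j_c$. There are at most $2/\varepsilon^2$ windows, each of duration at most $\varepsilon^2$. \emph{Mark} the non-root vertices that are born in a window and are active at its end. We count those of $\mathcal I$ with Lemma \ref{lem:V}, taking $\kappa=c'N_*/N\le\varepsilon$ for a small constant $c'$, and $\lambda=\kappa\delta N$. The exceptional probabilities are then $Ce^{-cN_*}$.

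For the upper bound, take $\theta=\theta_*(t_{i-J})$ and $\iota=\varepsilon$. We have $\theta\ge\theta_j^+$ for $i\le j<i+\ell$, so Lemma \ref{lem:env}(i) gives $-Q(\theta)\ge c\theta M$ on $\mathcal I$. Since $k\le2w_\theta(k)+2/\theta$ and $\theta^2M\ge cN_*$,
\[
W+\iota S\le3W+2N/\theta\le C(\theta M+N/\theta)\le C\theta M\,N/N_* .
\]
So the hypothesis of Lemma \ref{lem:V}(i) holds if $c'$ is small.

For the lower bound, take
\[
\theta_t=(1-\varepsilon)\,\theta_*(t_{i+\ell+J})\,e^{-(t_{i+\ell}-t)/\varepsilon}.
\]
Then $(1-\theta_t)\theta'_t\ge\theta_t$, and $\theta_t\ge(1-2\varepsilon)\theta_*(t_{i+\ell+J})$ on $\mathcal I$. Lemma \ref{lem:env}(ii) gives $Q\ge c(W^\circ+\theta_tM)$, while $W\le W^\circ+2\theta_tN$. So the hypothesis of Lemma \ref{lem:V}(ii) holds as well.

For either choice, $\int_{\mathcal I}W_t(\theta_t)\dd t$ is the compensator of the sum of $1-(1-\theta_{T_v})^{d_v-1}$ over the non-root vertices born in $\mathcal I$. This sum has at most $N$ terms, all in $[0,1]$, so w.o.p.\ it is within $\delta N$ of its compensator. By Lemma \ref{lem:roots} and Hoeffding's inequality, it is also within $O(\delta N)$ of $\int_{\mathcal I}\bar W(t,\theta_t)\dd t$. Similarly, $\int_{\mathcal I}S_t\,\dd t=\bar U(\mathcal I)+O(\delta N)$, where $\bar U(\mathcal I)$ is the increment of $\bar U$ over $\mathcal I$.

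The ratio $\rho(t,\theta)=\bar W(t,\theta)/\bar U'(t)$ is the average of $1-z^{k-1}$ with weights $kN_ke^{-kt}$. It is nonincreasing in $t$, and nondecreasing and concave in $\theta$. Hence $\rho(t)=\rho(t,\theta_*(t))\in[0,1]$ is nonincreasing. The number of marked vertices born in $\mathcal I$ lies between
\[
\rho(t_{i+\ell+J})\,\bar U(\mathcal I)\quad\text{and}\quad\rho(t_{i-J})\,\bar U(\mathcal I),
\]
up to an error $O(\varepsilon\bar U(\mathcal I)+\delta N)$. These are Riemann sums for $\bar H(s)=\int_0^s\rho\,\dd\bar U$, with mesh $\bar U(\mathcal I)\le2\varepsilon^2N$. We conclude that w.o.p., for all $s\le t_c$,
\begin{equation}\label{eq:marked}
\#\{\text{marked vertices born by time }s\}=\bar H(s)+O(\varepsilon N).
\end{equation}

\medskip\noindent\textbf{The height at a given time.}
Discard the exceptions of Lemma \ref{lem:life}, and the non-root vertices born in one of the following periods: before $t_c\oplus(J+1)\delta$ and outside the windows, in the last step $(t_{i+\ell-1},t_{i+\ell}]$ of a window, or after $t_I$. By \eqref{eq:Ubar} and \eqref{eq:births}, we discard $O(\varepsilon N)$ vertices.

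Fix $t$, and let $t^+=t\oplus(J+2)\delta$ and $t^-=t\ominus(J+2)\delta$. Among the vertices active at time $t$, one is a root and $O(\varepsilon N)$ are born after $t\ominus\ell\delta$. Consider any other one which is not discarded. By Lemma \ref{lem:life}(i) it is born in a window, so it is marked. By the same lemma, it is born before $\bar s(t^-)\oplus(J+2)\delta$. Conversely, by Lemma \ref{lem:life}(ii), a marked vertex which is not discarded and is born before $\bar s(t^+)\ominus(J+2)\delta$ is active at time $t$. With \eqref{eq:marked}, we get for all $t$
\begin{equation}\label{eq:sandwich}
\bar H(t^+)-O(\varepsilon N)\le H_t\le\bar H(t^-)+O(\varepsilon N).
\end{equation}

\medskip\noindent\textbf{Back to the contour process.}
If there is no window, both $H$ and $\bar H$ are $O(\varepsilon N)$ and we are done. Otherwise, suppose that step $n$ of the DFS takes place at time $t$. Up to $1$, the value $X_n$ lies between $H_{t-}$ and $H_t$. By \eqref{eq:sandwich} and the continuity of $\bar H$, there is $t'\in[t^-,t^+]$ such that $X_n=\bar H(t')+O(\varepsilon N)$.

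Let $n_0$ be the first step after time $t_{j_c}$ at which $X$ vanishes. For $n\le n_0$, at most $\delta N$ roots have been drawn, so $(n+X_n)/2=\bar U(t')+O(\delta N)$. Since $h_{\mathbf d}$ is $1$-Lipschitz, \eqref{eq:hH} gives $X_n=h_{\mathbf d}(n)+O(\varepsilon N)$.

In particular $h_{\mathbf d}(n_0)=O(\varepsilon N)$. Up to $O(\varepsilon N)$, the step $n_0$ lies beyond the maximum of $h_{\mathbf d}$, so $h_{\mathbf d}(n)=O(\varepsilon N)$ for all $n\ge n_0$. No marked vertex is active after step $n_0$, so $X_n=O(\varepsilon N)$ too. \qed

\subsection{Proofs of Proposition \ref{prop:sharp} and Corollary \ref{cor:limit}}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The first root has degree $2$ with probability $N_2/N$. Given this, its component is a cycle with $j\le N_2/2$ vertices with probability
\[
\frac1{M+2(N_2-j)+1}\prod_{i=1}^{j-1}\frac{2(N_2-i)}{M+2(N_2-i)+1}\ge\frac{e^{-(M+1)/2}}{M+2N_2+1}.
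\]
Each of the events $j\in[N_2/10,N_2/8]$ and $j\in[2N_2/5,N_2/2]$ thus has probability at least $c(N_2/N)e^{-M}$. At step $n=\lfloor N_2/4\rfloor$, we have $X_n\le N_2/20$ on the first event and $X_n=n$ on the second. On one of them, $|X_n-g(n)|\ge N_2/20$.

This proves that the condition $M+N/(1+N_2)\to\infty$ is necessary. For the converse, we may pass to a subsequence along which either $M\to\infty$, or $M$ is bounded and $N_2=o(N)$. Theorem \ref{th:lln} covers the first case. In the second, $X$ and $h_{\mathbf d}$ are at most $M+N_2+1=o(N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
We have $M\ge cN$, and $f/N\to f_\pi$ with all derivatives, locally uniformly on $[0,1)$. If $\sum_kk(k-1)\pi_k\le\mu$, then $f_\pi''<\mu$ on $[0,1)$. So $x_c\to1$ whenever it is defined, and $\max h_{\mathbf d}\le N-f(x_c)=o(N)$. Otherwise $x_c$ converges, and so do $y(x)$ and $\eta(x)/N$ for $x<1$. The profiles being $1$-Lipschitz and unimodal, $h_{\mathbf d}(N\cdot)/N\to h_{\pi,\mu}$ uniformly. Theorem \ref{th:lln} gives the claim, with an error probability $Ce^{-cN}$.

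For simple graphs, it remains to check that $\PP(\mathscr C(\mathbf d)\text{ is simple})=e^{-o(N)}$, as in \cite{BR}. The degrees are uniformly integrable. Given a small $\beta>0$, choose $k_0$ such that the vertices of degree above $k_0$ carry at most $\beta N$ half-edges. Pair these half-edges first, requiring each to be joined to a new neighbour of degree at most $k_0$. At each step at most $\beta N+o(N)$ choices are forbidden, so this succeeds with probability at least $2^{-\beta N}$. What remains has bounded degrees, and is simple with probability bounded below by \eqref{eq:janson}.
\end{proof}

\subsection{Proof of Theorem \ref{th:clt}}\label{sec:proofclt}

We use the notation of Section \ref{sec:fine}, and study
\[
\mathcal H_N(t)=\frac{H_t-\bar H(t)}{\sqrt N},\qquad \mathcal U_N(t)=\frac{U_t-\bar U(t)}{\sqrt N},\qquad 0\le t\le K .
\]
Expectations involving $Y^+_t$ are taken on $\{t<\zeta\}$. In formulas for limiting objects, $t_c$, $u$, $\bar s$, $\psi$, $\bar U$ and $\bar H$ are those of $(1,\mu,f_\pi)$.

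For $k\ge1$, let $\mathsf M_k$ be the compensated number of non-root births of degree $k$. Let $\mathsf M_0$ be the compensated number of collisions. These martingales are orthogonal, and
\begin{equation}\label{eq:linear}
S_k(t)-N_ke^{-kt}=-\int_0^te^{-k(t-s)}\dd\mathsf M_k(s),\qquad L_t-me^{-2t}=-2\sum_{k\ge0}\int_0^te^{-2(t-s)}\dd\mathsf M_k(s),
\end{equation}
up to the number of roots of degree $k$ in the first formula, and up to $1$ in the second.

\medskip\noindent\textbf{Step 1: a corrector for the height.}
For $t\le t_c^-$, summing over the active non-root vertices, let
\[
G_t=\sum_v\big(1-z_t^{a_v(t)}\big),\qquad Y_t=\sum_vz_t^{a_v(t)-1}.
\]
We have $|H_t-G_t|+Y_t\le C(1+Y^+_t)$. By \eqref{eq:gen},
\begin{equation}\label{eq:G}
\dd G_t=\big(W_t(\theta_t)+Y_tQ_t(\theta_t)\big)\dd t+\dd\Gamma_t+\sum_v\big(a_v\theta'_tz_t^{a_v-1}-(a_v-1)\theta_tz_t^{a_v-2}\big)\dd t,
\end{equation}
where $\Gamma$ is a martingale. The last sum is at most $C(1+|\theta_t'|/\chi)Y^+_t$ in absolute value. Since $\theta_t$ is monotone, Lemma \ref{lem:top} bounds its expected integral by $C\chi_N^{-6/5}=o(\sqrt N)$. Hence, uniformly in $t\le t_c^-$,
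\begin{equation}\label{eq:decomp}
H_t-\bar H(t)=\Gamma_t+\int_0^t\big(W_s(\theta_s)-\bar W(s,\theta_s)+Y_sQ_s(\theta_s)\big)\dd s+o_{\PP}(\sqrt N).
\end{equation}

With $p_k=1-z_t^{k-1}$ and $p_0=0$, the jump of $G$ is $Y(p_k-\theta)+p_k$ at a birth of degree $k$, and is given by the same formula with $k=0$ at a collision. There is a correction when the ringing half-edge is counted by some $a_v$. It has constant sign, and its sum over all waiting half-edges is $\sum_v(a_v-1)\theta z^{a_v-2}\le CY^+$ in absolute value. Its contribution to the rates of the brackets is thus $O((1+Y^+)^2)$, which is negligible compared with $N$.

We now show that the two ends of $[0,t_c^-]$ can be ignored. Since $p_k\le\min(1,k\theta)$, the rate of the bracket of $\Gamma$ is at most $CN\chi^2(1+Y^+)^2$ before time $\zeta$. Its expectation is at most $CN\chi^{-2/5}$.

Next, recall that $q(s,\theta_s)=0$. By \eqref{eq:linear}, both $W_s(\theta_s)-\bar W(s,\theta_s)$ and $Q_s(\theta_s)$ are the sum of a term $O_{\PP}(\chi)$ and of a centered variable of variance at most
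\[
C\sum_kN_ke^{-ks}w_{\theta_s}(k)^2+C\theta_s^2m\le CN\chi^2/s .
\]
Here we used $w_\theta(k)\le k$ and $ke^{-ks}\le1/s$ for $s\le t_c/2$, and $w_\theta(k)\le\theta k^2$ otherwise. By the Cauchy--Schwarz inequality, the corresponding part of the integrand in \eqref{eq:decomp} has $L^1$ norm at most $C\sqrt N\,s^{-1/2}\chi^{-1/5}$.

Both bounds are integrable. So the contribution of $[0,\varepsilon]\cup[t_c-\varepsilon,t_c^-]$ to \eqref{eq:decomp}, divided by $\sqrt N$, tends to $0$ uniformly in probability when $N\to\infty$ and then $\varepsilon\to0$.

\medskip\noindent\textbf{Step 2: averaging.}
On $[\varepsilon,t_c-\varepsilon]$, the function $z_t$ stays in a compact subset of $(0,1)$ and $Y^+$ has bounded moments. Write $F\approx F'$ if $\sup_t|\int_\varepsilon^t(F-F')|\to0$ in probability. For processes bounded in $L^1$, this relation is preserved under multiplication by a tight sequence of processes with continuous limits.

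Let $\mathsf w(z)=\sum_{k\ge1}\lambda_k(1-z^{k-1})$ and $\mathsf q(z)=\mathsf w(z)-(1-z)\mu e^{-2t}$. By Lemma \ref{lem:good}(iii), these are the limits of $W_t/N$ and $Q_t/N$. Let $\tilde z_t$ be $z_t^2$, or $z_t-\beta$ for a small $\beta>0$. Define $G(\tilde z)$ and $Y(\tilde z)$ like $G$ and $Y$. They satisfy \eqref{eq:G} too. W.h.p.\ $G(\tilde z)-G$ is uniformly $O(N^{2/5})$, and the martingale parts are $O_{\PP}(\sqrt N)$. Dividing the difference of the two equations by $N$ gives
\begin{equation}\label{eq:avg1}
\mathsf w(\tilde z)-\mathsf w(z)+\mathsf q(\tilde z)\,Y(\tilde z)\approx0 .
\end{equation}
Take $\tilde z=z-\beta$ and let $\beta\to0$. We have $|Y(\tilde z)-Y|\le C\beta Y^+$ and $-\mathsf w'(z)=x^2f_\pi''(y)$. Therefore
\begin{equation}\label{eq:avgY}
Y\approx\bar Y .
\end{equation}

To average $Y^2$, list the active non-root vertices so that $a_1\ge a_2\ge\cdots$, and consider
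\[
\Upsilon=\sum_{j<l}z^{a_j}(1-z^{a_l})\le\sum_{j<l}z^{(a_j+a_l)/2}\le(Y^+)^2 .
\]
Retirements do not change $\Upsilon$. The computation leading to \eqref{eq:gen} gives
\[
\gen\Upsilon=-Q(1-z)\sum_{j<l}z^{a_j-1}+Q(1-z^2)\sum_{j<l}z^{a_j+a_l-2}+Y\sum_{k\ge1}kS_k\,z^{k-1}p_k+O\big((Y^+)^2\big).
\]
As before, $\gen\Upsilon/N\approx0$. Put $\mathsf p=\sum_k\lambda_kp_k(1-p_k)=\mathsf w(z^2)-\mathsf w(z)$. Since $\mathsf q(z)=0$, we get
\[
\tfrac12\,\mathsf q(z^2)\big(Y^2-Y(z^2)\big)+\mathsf pY\approx0 .
\]
Combining this with \eqref{eq:avg1} for $\tilde z=z^2$, we obtain $-\mathsf q(z^2)Y^2\approx\mathsf p(1+2\bar Y)$.

Finally, $\sum_k\lambda_kp_k=\theta\mu x^2$ and $\sum_{k\ge0}\lambda_k=\mu x^2$, which imply $-\mathsf q(z^2)=\sum_{k\ge0}\lambda_k(p_k-\theta)^2$. The rate of the bracket of $\Gamma/\sqrt N$ therefore satisfies
\begin{equation}\label{eq:bracket}
\sum_{k\ge0}\lambda_k\big(Y(p_k-\theta)+p_k\big)^2\approx\mathsf p(1+2\bar Y)+2\bar Y\sum_k\lambda_kp_k(p_k-\theta)+\sum_k\lambda_kp_k^2=\mathsf v .
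\end{equation}
Similarly, by \eqref{eq:avgY}, the rate of $\langle\Gamma,\mathsf M_k\rangle/N$ averages to $\lambda_kg_k$.

By Lemma \ref{lem:holder} and \eqref{eq:avgY}, we may replace $Y$ by $\bar Y$ in the part of \eqref{eq:decomp} over $[\varepsilon,t_c-\varepsilon]$. Inserting \eqref{eq:linear} and using Fubini's theorem produces the kernels $\Phi_k$, with their defining integral restricted to this interval. The martingale $\Gamma/\sqrt N$ has vanishing jumps and a convergent bracket. With Step 1, this shows that $\mathcal H_N$ is tight on $[0,t_c^-]$, with continuous limits.

\medskip\noindent\textbf{Step 3: the decreasing part.}
Let $t\in[t_c+2\chi_N,K]$ and $s=\bar s(t)$. In this step, write $\chi=t-t_c\asymp t_c-s$. We claim that, uniformly in $t$,
\begin{equation}\label{eq:down}
\mathcal H_N(t)=\mathcal H_N(s)+\varrho(s)\,\Xi_N(s,t)+o_{\PP}(1),\qquad \varrho(s)=\frac{\bar H'(s)}{\psi'(s)}=\frac{m(x-y(x))}{f''(x)-m},
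\end{equation}
where $x=e^{-s}$. The function $\varrho$ converges uniformly to a continuous function.

We may assume that the constant $C_N$ of Lemma \ref{lem:holder} is bounded, and that no root is drawn during $[s_0/2,K]$. Fix $\beta>0$, and define $s_\pm<t_c$ by
\[
\psi(s_\pm)=\psi(t)+\sqrt N\big(\Xi_N(s,t)\pm\beta\chi^{2/5}\big).
\]
As $\Xi_N(s,t)=O(\chi^{2/5})$ and $\psi'(s)\asymp N\chi$, we have $s_\pm-s=O(N^{-1/2}\chi^{-3/5})$, which is both $o(\chi)$ and $o(1)$. Let $r=N^{-0.82}\chi^{-5/3}$. Then
\begin{equation}\label{eq:r}
r=o(\chi),\qquad cN^{0.18}\le N\chi r\le N^{0.38},\qquad \sqrt N\,\tau^{2/5}=o(N\chi\tau)\ \text{ for }\tau\ge r .
\end{equation}

We first show that $D(s_-,t')>0$ for $t'\in[s_-+r,t]$. For $t'\le t_c$, we have $\psi(t')-\psi(s_-)\ge cN\chi(t'-s_-)$, which dominates $\sqrt N\,\Xi_N(s_-,t')$ by Lemma \ref{lem:holder} and \eqref{eq:r}. For $t'\ge t_c$,
\[
e^{t'}D(s_-,t')=\psi(t')-\psi(t)+\sqrt N\big(\beta\chi^{2/5}+\Xi_N(s_-,t')-\Xi_N(s,t)\big).
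\]
Here $\psi(t')-\psi(t)\ge cN\chi(t-t')$, and the increment of $\Xi_N$ is $O((t-t')^{2/5})+o(\chi^{2/5})$. It is absorbed by the increment of $\psi$ and the term in $\beta$ when $t-t'\ge r$, and by the term in $\beta$ alone otherwise.

Exchanging the roles of the two arguments, we find in the same way that $e^tD(b,t)\le-\frac\beta2\sqrt N\chi^{2/5}$ for $b\in[s_+,t_c]$, and that $e^tD(b,t)\le-cN\chi r$ for $b\in[t_c,t-r]$. So $D(b,t)<-\log^2N$ on $[s_+,t-r]$.

If a vertex active at time $s_-$ retires at time $t'$, the stack then consists of half-edges that were waiting at time $s_-$, so $D(s_-,t')\le0$. If a vertex $v$ born at time $b$ is active at time $t$, then $D(b,t)\ge-d_v\ge-\log^2N$. It follows that
\[
H_{s_-+r}-H^{s_-}_{s_-+r}\le H_t\le H_{s_+}+H^{t-r}_t .
\]
The two correction terms are $O(N^{0.38})$ by \eqref{eq:young}, and so is $\bar H(s_-+r)-\bar H(s_-)$. Moreover $\bar H(s)=\bar H(t)$, and
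\[
\bar H(s_\pm)-\bar H(s)=\big(\varrho(s)+o(1)\big)\big(\psi(s_\pm)-\psi(t)\big).
\]
Since $\mathcal H_N$ is asymptotically equicontinuous on $[0,t_c^-]$, letting $\beta\to0$ proves \eqref{eq:down}.

It remains to consider $t\in[t_c^-,t_c^+]$, where $t_c^+=t_c+2\chi_N$. There,
\[
H_{t_c^+}-H^t_{t_c^+}\le H_t\le H_{t_c^-}+H^{t_c^-}_t .
\]
The correction terms and the variation of $\bar H$ are $O(N^{2/5})$. By \eqref{eq:down} at $t_c^+$, we get $\mathcal H_N(t)=\mathcal H_N(t_c^-)+o_{\PP}(1)$ uniformly. Thus $(\mathcal H_N,\mathcal U_N)$ is tight on $[0,K]$, with continuous limits.

\medskip\noindent\textbf{Step 4: the Gaussian limit.}
Let $\mathsf M^{(s)}$ be the compensated number of rings among the half-edges waiting at time $s$. Its rate at time $r$ is $B(s,r)=e^{-r}\psi(s)+o_{\PP}(N)$, and
\[
e^tD(s,t)=e^tA_t-e^sA_s+\int_s^te^r\,\dd\mathsf M^{(s)}(r)+O(1).
\]
Up to time $u(s)$, all but $O_{\PP}(\sqrt N)$ of the half-edges counted by $B(s,r)$ are still waiting, so that their rings are collisions. Indeed, when one of them becomes pending at a time $r$, the number of those which have left the stack is $-D(s,r)$. This is $O_{\PP}(\sqrt N)$ because $\psi(r)\ge\psi(s)$.

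We are led to jointly Gaussian centered martingales $\mathcal B_k$ ($k\ge0$), $\mathcal G$ on $[0,t_c]$, and $\mathcal B^{(s)}$ on $[s,u(s)]$. Their only nonzero brackets have the following rates at time $r$, on the common intervals of definition:
\begin{gather*}
\langle\mathcal B_k\rangle'=\lambda_k,\qquad \langle\mathcal G\rangle'=\mathsf v,\qquad \langle\mathcal G,\mathcal B_k\rangle'=g_k\lambda_k,\\
\langle\mathcal B^{(s)},\mathcal B^{(s')}\rangle'=e^{-r}\psi(s\wedge s'),\qquad \langle\mathcal B^{(s)},\mathcal B_0\rangle'=e^{-r}\psi(s),\qquad \langle\mathcal B^{(s)},\mathcal G\rangle'=g_0e^{-r}\psi(s).
\end{gather*}
Here $\lambda_k$ is given by the same formula after $t_c$. Define
\begin{align*}
\mathcal U(t)&=\sum_{k\ge1}\int_0^te^{-k(t-r)}\dd\mathcal B_k,\qquad \mathcal A(t)=e^t\sum_{k\ge0}\int_0^t\big(ke^{-k(t-r)}-2e^{-2(t-r)}\big)\dd\mathcal B_k,\\
\mathcal H(t)&=\mathcal G(t)+\sum_{k\ge0}\int_0^t\Phi_k(r,t)\,\dd\mathcal B_k\qquad(t\le t_c),\\
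\mathcal H(t)&=\mathcal H(s)+\varrho(s)\Big(\mathcal A(t)-\mathcal A(s)+\int_s^te^r\dd\mathcal B^{(s)}\Big)\qquad(t>t_c,\ s=\bar s(t)).
\end{align*}
All these integrals converge. Indeed, $g_k(r)$ and $\Phi_k(r,t)$ are uniformly bounded for $r\le t_c/2$. For $r\ge t_c/2$ they satisfy $|g_k|\le Ck$ and $|\Phi_k|\le Ck^2(t_c-r)$, while $\lambda_k$ decays exponentially in $k$.

Consider a linear combination of finitely many values of $\mathcal H_N$ and $\mathcal U_N$. By Steps 1--3, up to an error which vanishes as $N\to\infty$ and then $\varepsilon\to0$, it is a sum of integrals of deterministic functions against the martingales $\mathsf M_k$, $\mathsf M^{(s)}$ and $\Gamma$, divided by $\sqrt N$. The integral against $\Gamma$ is restricted to $[\varepsilon,t_c-\varepsilon]$. By Lemmas \ref{lem:good} and \ref{lem:top}, we can stop this martingale, at a time which exceeds $K$ w.h.p., so that its jumps are $O(N^{-1/10})$. Its bracket converges to the one prescribed above, by Lemma \ref{lem:good}(iii) and Step 2. Near time $0$ we use dominated convergence, the integrands being bounded and the total rate being at most $m$. Lemma \ref{lem:simple} now shows that $(\mathcal H_N,\mathcal U_N)\to(\mathcal H,\mathcal U)$ on $[0,K]$.

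\medskip\noindent\textbf{Step 5: conclusion.}
At time $t$ the DFS has made $2U_t-H_t$ steps, and the contour process equals $H_t$. The gaps between these steps are $o_{\PP}(\sqrt N)$, since the limits are continuous. The profile is continuously differentiable on $(0,2\xi)$, and $h_{\mathbf d}'(N\cdot)\to h'_{\pi,\mu}$ locally uniformly there. Near $0$, the fluctuations are small and $h_{\mathbf d}$ is $1$-Lipschitz. Expanding $h_{\mathbf d}$ around \eqref{eq:hH} and letting $s_0\to0$, we obtain the first claim of the theorem, with
\begin{equation}\label{eq:Z}
Z(r)=\big(1+h'_{\pi,\mu}(r)\big)\mathcal H(t)-2h'_{\pi,\mu}(r)\,\mathcal U(t),\qquad r=2\bar U(t)-\bar H(t).
\end{equation}

By Corollary \ref{cor:limit}, the maximum of $X$ is attained within $o_{\PP}(N)$ steps of the maximum of $h_{\mathbf d}$. By equicontinuity, $(\max X-\max h_{\mathbf d})/\sqrt N$ converges to the value of $Z$ at the peak. This value is $\mathcal H(t_c)$, whose variance is \eqref{eq:sigma}. The integrand in \eqref{eq:sigma} is the rate of a bracket, hence nonnegative. As $s\to t_c$, the terms involving $\Phi_k$ vanish while $\mathsf v\asymp\theta\bar Y\asymp1$. So $\sigma^2>0$.

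Finally, suppose that $\sum_vd_v^2=O(N)$. By \eqref{eq:janson}, tightness and all the approximations in probability persist under conditioning on simplicity. Lemma \ref{lem:simple} identifies the same limit. \qed

\section{Technical lemmas}\label{sec:tech}

\subsection{Deviations of the stack: proof of Lemma \ref{lem:Delta}}\label{sec:techDelta}

We may assume that $r_0E(r_0)$ is large. Fix $r\le K$, and write $z=e^{-r}$ and $L=L^\circ_b$. Since $L=A_b+\sum_{k\ne2}kS_k(b)$,
\[
\bar\Delta(r)=Lz^2-\sum_{k\ne2}kS_k(b)z^k-(A_b-a)z .
\]
The decrements of $\hat L$ and $\hat B$ are controlled by binomial variables with means $O(\theta L)$. So $\hat L(r)$ and $\hat B(r)$ are within $\beta E(r)/8$ of $Lz^2$ and $(A_b-a)z$, except with probability $Ce^{-cE(r)}$.

A centered Bernoulli variable with parameter $p$ has log-Laplace transform at most $p(1-p)s^2e^{|s|}/2$ at $s$. We use this with $p=z^k$, together with $kz^{k/2}\le1/r$. For $|\lambda|\le r/2$, it gives
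\[
\log\E\,e^{\lambda(\hat S(r)-\E\hat S(r))}\le\frac{\lambda^2}2\sum_{k\neq2}S_k(b)\,k^2z^{k/2}(1-z^k)\le\frac{\lambda^2}{2r}\sum_{k\ne2}S_k(b)\,k(1-z^k)\le\frac{\lambda^2E(r)}r .
\]
With $\lambda=\pm\beta r/16$, we conclude that
\begin{equation}\label{eq:onetime}
\PP\big(|\Delta(r)-\bar\Delta(r)|>\beta E(r)/2\ \big|\ \mathcal F_b\big)\le Ce^{-crE(r)}.
\end{equation}

Now let $r_j=r_0(1+\beta')^j$ for a small $\beta'>0$, and let $r\in[r_j,r_{j+1}]$. Since $\hat S$ and $\hat B$ are nonincreasing,
\[
\Delta(r)\ge\Delta(r_j)-\big(\hat L(r_j)-\hat L(r_{j+1})\big).
\]
The last term is dominated by $2\,\Bin(L/2,1-e^{-2\beta'r_j})$. It is at most $\beta E(r_j)/4$, except with probability $Ce^{-cE(r_j)}$. By the concavity of $r\mapsto w_{1-e^{-r}}(k)$, we also have $\bar\Delta(r)\le\bar\Delta(r_j)+\beta E(r_j)/4$ if $\beta'$ is small. As $E$ is nondecreasing, $r_jE(r_j)\ge(1+\beta')^jr_0E(r_0)$. Summing these probabilities and \eqref{eq:onetime} over $j$ completes the proof. \qed

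\subsection{The sleeping graph: proof of Lemma \ref{lem:env}}\label{sec:techEnv}

Compare $L^\circ$ with a death chain started from $M$. W.o.p., for all $i<I$ and $t\in[t_i,t_{i+1}]$, we have $L^\circ_t\ge(1-\delta/10)Me^{-2t_{i+1}}$. By Lemma \ref{lem:roots}, we also have $L^\circ_t\le(1+\delta/10)Me^{-2t_i}$ when $i<j_c$. Roots are only drawn when the stack is empty, so $L^\circ_t\le M+2$ at all times.

For (i), let $\theta=\theta_i^+$ and $\tau=\tau_{i-1}$. By \eqref{eq:F2}, $\Psi(t_{i-1},\theta)\le(1-\delta/6)^{39}\le e^{-6\delta}$. So $\Sigma(t_{i-1},\tau,\theta)\le\tau\theta M$ by \eqref{eq:Sigma}, and \eqref{eq:F3} gives $\tau\theta M\ge\delta^2N_*/16$. As $\tau\le2\theta$, this proves that $\theta^2M\ge cN_*$.

Sleeping vertices satisfy $T_v>t_i$, and $e^{\tau w}-1\le\tau we^{\tau k}$ for $0\le w\le k$. Hence
\[
\E\exp\big(\tau W^\circ_{t_i}(\theta)\big)\le\exp\Big(\sum_{k\ge3}N_ke^{-kt_i}\big(e^{\tau w_\theta(k)}-1\big)\Big)\le\exp\big(\tau\bar W^\circ(t_{i-1},\theta)\big).
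\]
So, w.o.p.,
\[
W^\circ_{t_i}(\theta)\le\bar W^\circ(t_{i-1},\theta)+\frac{\gamma N_*}\tau\le\theta M\Big(e^{-2t_{i-1}-6\delta}+\frac{16\gamma}{\delta^2}\Big)\le\Big(1-\frac{3\delta}2\Big)\theta Me^{-2t_{i+1}} .
\]
In the last inequality we used $t_{i+1}-t_{i-1}\le2\delta$ and the choice of $\gamma$. This proves (i).

For (ii), let $\tau=\tau_{i+1}$. Since $t_{i+J+1}\le t_c$, we have $1-e^{-\tau}\le\theta_i^-$. By monotonicity, it suffices to bound $W^\circ_{t_{i+1}}(\theta)$ from below for $\theta$ equal to one of these two values. By \eqref{eq:F2}, $\Psi(t_{i+2},\theta)\ge(1-\delta/6)^{-38}\ge e^{6\delta}$. So, by \eqref{eq:Sigma},
\[
\Sigma:=\Sigma(t_{i+1},\tau,\theta)\ge e^{6\delta}\tau\theta Me^{-2t_{i+2}}\ge\tau\theta M/4 ,
\]
and \eqref{eq:F3} gives $\Sigma\ge\delta^2N_*/40$. By Lemma \ref{lem:roots},
\[
\tau W^\circ_{t_{i+1}}(\theta)\ge\sum_{v:\,d_v\ge3}\one_{\{T_v>t_{i+1}\}}(1-e^{-d_v\tau})(1-z^{d_v-1})-4\gamma N_* .
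\]
The sum has at most $N_*$ independent terms in $[0,1]$, and its mean is $\Sigma$. By Hoeffding's inequality, w.o.p.\ $\tau W^\circ_{t_{i+1}}(\theta)\ge(1-\delta/10)\Sigma$. This is at least $cN_*$, and also at least $(1+3\delta/2)\tau\theta Me^{-2t_i}$, which proves (ii). \qed

\subsection{Regularity: proof of Lemma \ref{lem:holder}}\label{sec:techHolder}

By Lemma \ref{lem:good}(ii), up to errors $O_{\PP}(1)$, we may compute $S_t$, $W_t$, $U_t$ and $A_t=L_t-S_t$ as if the sleeping vertices were those with $T_v>t$. W.h.p., every interval of length $1/N$ contains at most $\log^2N$ rings. After time $\varepsilon$, each ring changes $A$, $B$ and $W$ by $O(\log^2N)$. So the oscillation of $F$ on the cells of a grid of mesh $1/N$ is $O(N^{-2/5})$. By Kolmogorov's chaining argument on this grid, it is enough to show that the increments of $\sqrt NF$ over a distance $\tau\ge1/N$ have $L^p$ norm $O(\sqrt{N\tau})$, for every $p\ge2$.

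For the sums over vertices this is Rosenthal's inequality. Indeed, $\sum_v\PP(t<T_v\le t+\tau)\le m\tau$, and $\sum_vd_v^{\,p}\,\PP(t<T_v\le t+\tau)\le CN\tau$ for $t\ge\varepsilon$. For $L$, it follows from the binomial comparison. This leaves
\[
R(s,t)=e^tB(s,t)-e^sB(s,s).
\]
Given $\mathcal F_s$, this is a sum of at most $m$ independent centered processes in $t$, so Rosenthal's inequality bounds its increments in $t$. For $s<s'=s+\tau\le t$,
\[
R(s',t)-R(s,t)=\big[e^tB(s',t)-e^{s'}B(s',s')\big]-\big[e^tB(s,t)-e^{s'}B(s,s')\big]-R(s,s').
\]
The last term has just been treated. Given $\mathcal F_{s'}$, the difference of the two brackets is a sum of independent, bounded, centered variables. There is one for each half-edge which has not rung by time $s'$ and is waiting at exactly one of the times $s$ and $s'$. Such a half-edge entered the stack or became pending during $(s,s']$. Outside an event of probability $O(e^{-cN})$, no root is drawn in this interval, and their number is at most
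\[
L_s-L_{s'}+\sum_vd_v\one_{\{s<T_v\le s'\}} .
\]
This has $L^p$ norm $O(N\tau)$, and the required bound follows. \qed

\subsection{Conditioning on simplicity: proof of Lemma \ref{lem:simple}}\label{sec:techSimple}

We follow the product argument of McLeish \cite{McL}. Since the jumps are small, the quadratic variation $[\mathsf N]_K$ also converges to $a^2$. Stop $\mathsf N$ when $[\mathsf N]$ exceeds $a^2+1$. The stochastic exponential
\[
\mathcal E_t=e^{i\mathsf N_t}\prod_{s\le t}(1+i\Delta\mathsf N_s)e^{-i\Delta\mathsf N_s}
\]
is then a uniformly bounded martingale, and $\mathcal E_K=e^{i\mathsf N_K+a^2/2}+o_{\PP}(1)$. Since $\E\mathcal E_K=1$, and the same argument applies to every multiple of $\mathsf N$, the first claim follows.

Let $\Pi_t=\PP(\mathscr C(\mathbf d)\text{ is simple}\mid\mathcal F_t)$. This martingale only changes at pairings. Hence
\[
\big|\E[\mathcal E_K\one_{\{\text{simple}\}}]-\PP(\text{simple})\big|=\Big|\E\sum_{t\le K}\Delta\mathcal E_t\,\Delta\Pi_t\Big|\le CN^{-1/20}\,\E\sum_t|\Delta\Pi_t| .
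\]
By \eqref{eq:janson}, it suffices to prove that the last expectation is $O(\log N)$.

Call an edge \emph{bad} if it is a loop or is parallel to another edge. When $\sum_vd_v^2=O(m)$, the expected number of bad edges is $O(1)$. Consider a pairing at which the pending half-edge $e_0$ has $l$ possible partners. Write $\Pi(e)$ for the value of $\Pi$ after the choice of $e$. The expected absolute jump is at most $\E|\Pi(e)-\Pi(e')|$, for independent uniform choices $e$ and $e'$.

For $e\ne e'$, switching the pairs $\{e_0,e\}$, $\{e',e''\}$ into $\{e_0,e'\}$, $\{e,e''\}$ is a bijection between the two sets of completions of the matching. If exactly one of two corresponding completions is simple, one of the two switched edges is bad in the other. By symmetry, the expected absolute jump is at most twice the probability that the edge containing $e_0$, or the edge containing a uniform $e'$, is bad.

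Summed over all pairings, the first probability gives the expected number of bad edges. The second is $O(1/l)$, and $l$ runs through $m-1,m-3,\dots,1$. The total is $O(\log N)$. \qed

\end{document}
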